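# A short proof of the Dietmann–Harvey theorem on the representation of quadratic forms by quadratic forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the asymptotic formula of Dietmann and Harvey for the number of integer solutions of $X^TAX=B$. The main step is a Weyl inequality that approximates the whole matrix of frequencies at once. It rests on the fact that an integer of absolute value less than one is zero.

## 1. Introduction

Let $A$ and $B$ be positive definite symmetric integer matrices of sizes $n$ and $m$. Write $A[X]=X^TAX$ and $R=m(m+1)/2$. Let $N(A,B)$ be the number of $X\in\mathbb Z^{n\times m}$ with $A[X]=B$. The local densities are

$$
\alpha_\infty(A,B)=(\det A)^{-m/2}(\det B)^{(n-m-1)/2}\prod_{n-m<j\le n}\frac{\pi^{j/2}}{\Gamma(j/2)},
\qquad
\alpha_p(A,B)=\lim_{t\to\infty}\rho(p^t),
$$

where

$$
\rho(\ell)=\ell^{R-mn}\,\#\{X \bmod \ell : A[X]\equiv B \pmod \ell\}.
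$$

For Minkowski-reduced $B$ with $B_{11}>1$, put

$$
\gamma=\sum_{i=1}^m\frac{\log B_{ii}}{\log B_{11}}\ \ge m .
$$

(If $B_{11}=1$, the definition of $\gamma$ in [DH] can only apply to the identity matrix, which we may ignore.) All implied constants depend only on $A$ and $m$.

**Theorem A** (Dietmann–Harvey [DH, Theorem 1.1]). *Let $B$ be Minkowski-reduced, and suppose that $n>(2\gamma+m(m-1))(R+1)$. Then, for some $\delta>0$,*

$$
N(A,B)=\alpha_\infty(A,B)\prod_p\alpha_p(A,B)+O\big((\det B)^{\frac{n-m-1}{2}-\delta}\big).
$$

### Previous work

Using Siegel modular forms, Raghavan [Ra] proved such a formula for $n\ge 2m+3$ when the successive minima of $B$ are comparable. Kitaoka [Ki] treated $m=2$, $n\ge7$ without that restriction. Dietmann and Harvey proved Theorem A by Birch's form of the circle method [Bi].

Brandes [Br] extended Theorem A to forms of any degree. In degree two, with $m\ge 2$, her Theorem 1.1 requires only $n>2(m+1)\gamma$. (The corollary drawn from it in the arXiv version is printed without the factor $2$; we quote the theorem.) She also follows Birch, with a Weyl estimate for each coefficient based on Davenport's shrinking lemma, and she quotes [DH, §6] for the value of the singular integral.

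By much deeper dynamical methods, Einsiedler, Lindenstrauss, Mohammadi and Wieser [ELMW] obtained an asymptotic formula for primitive representations when $n\ge m+3$.

### What is new

Our contribution is a simpler proof. It gives the following estimate, in which $B$ need not be reduced.

**Theorem B.** *Let $n>2R+2$. Put $P=\min_i B_{ii}^{1/2}$ and $\Pi=\prod_i B_{ii}^{1/2}$. Then*

$$
N(A,B)=\alpha_\infty(A,B)\prod_p\alpha_p(A,B)+O\big(\Pi^{n-m-1}P^{-1/(4n)}+\Pi^nP^{-n/2}\big).
$$

This implies Theorem A with the uniform value $\delta=1/(2n^2)$. It also gives a power saving throughout the range $n>2(m+1)\gamma$.

There are three simplifications.

1. Lemma 1 produces a rational approximation to the whole matrix of frequencies in one step. It replaces the separate diagonal and off-diagonal Weyl estimates, the shrinking lemma, Dirichlet's theorem, and the multiplication of $R$ denominators.
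2. That lemma loses nothing in the exponent, so a single pointwise inequality replaces the pruning through nested families of arcs. The singular series and singular integral are never truncated, and their convergence follows from the same lemma.
3. With a Gaussian weight, the singular integral is evaluated by one Fourier inversion.

The proof of Theorem B uses only calculus, Poisson summation, Fourier inversion and the Chinese remainder theorem. To express its error term through $\det B$ we use, as [DH] do, Minkowski's inequality for reduced forms.

Several ingredients are borrowed. Comparing a theta series with the sum of all its local approximations goes back to Hardy [Ha] and Siegel [Si]. Step 1 of Lemma 1 is the Gaussian form of Weyl differencing used by Götze; see [BGHM]. The integrality of the skew form in Step 2 is a standard fact about symplectic lattices, and it also underlies Davenport's shrinking lemma [Da, Lemma 12.6]. Related bounds for theta sums, proved using automorphy, appear in [MW] and are applied in [KY]. Deducing bounds for complete sums and integrals from a Weyl inequality is an idea from [Bi].

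## 2. Notation

Write $e(x)=e^{2\pi ix}$, and let $|\cdot|$ be the Euclidean norm of the entries of a vector or matrix. Let $V$ be the $R$-dimensional space of real symmetric $m\times m$ matrices, and let $V_{\mathbb Q}$ be its set of rational points. For $\xi,T\in V$ put

$$
\langle\xi,T\rangle=\tfrac12\operatorname{tr}(\xi T)=\sum_i\tfrac12\xi_{ii}T_{ii}+\sum_{i<j}\xi_{ij}T_{ij}.
$$

We take $dT=\prod_{i\le j}dT_{ij}$. For the frequency variables $\xi,\beta,\eta$ we use Lebesgue measure in the dual coordinates $\frac12\xi_{ii}$ and $\xi_{ij}$ $(i<j)$. Let $\Lambda$ be the lattice on which these coordinates are integers. Thus $\Lambda$ consists of the symmetric integer matrices with even diagonal, and $V/\Lambda$ has volume one.

For $r\in V_{\mathbb Q}$, let $q(r)$ be the least positive integer $q$ with $qr\in\Lambda$. At most $q^R$ classes $r \bmod \Lambda$ have $q(r)=q$.

Let $D=\operatorname{diag}(P_1,\dots,P_m)$ with all $P_i\ge1$, and put $P=\min_i P_i$ and $\Pi=\det D$. The $P_i$ are arbitrary until §5. For $U\in\mathbb R^{n\times m}$ let $w(U)=\exp(-\pi\operatorname{tr}A[U])$. Define

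$$
S(\xi)=\Pi^{-n}\sum_{X\in\mathbb Z^{n\times m}}w(XD^{-1})\,e(\langle\xi,A[X]\rangle),
$$

$$
G(r)=q^{-mn}\sum_{X\bmod q}e(\langle r,A[X]\rangle),\qquad
J(\eta)=\int_{\mathbb R^{n\times m}}w(U)\,e(\langle\eta,A[U]\rangle)\,dU .
$$

In $G(r)$, the modulus $q$ may be any positive multiple of $q(r)$. For $\xi\in V$ and $r\in V_{\mathbb Q}$ put

$$
\eta_r=D(\xi-r)D,\qquad H_r=q(r)(1+|\eta_r|),\qquad M_r=G(r)J(\eta_r).
$$

These are functions of $\xi$. The quantity $H_r$ is small when $r$ is a good approximation to $\xi$, and $M_r$ is then the expected value of $S(\xi)$.

If $r\ne r'$, then $q(r)q(r')(r-r')$ is a nonzero integer matrix. Hence

$$
H_rH_{r'}>q(r)q(r')\,|\eta_r-\eta_{r'}|=q(r)q(r')\,|D(r-r')D|\ge P^2. \tag{1}
$$

## 3. The Weyl inequality

**Lemma 1.** *For every $\xi\in V$, either $S(\xi)\ll P^{-n/2}$, or $S(\xi)\ll H_r^{-n/2}$ for some $r\in V_{\mathbb Q}$.*

*Proof.* Define a Euclidean norm on pairs $v=(h,k)\in\mathbb R^m\times\mathbb R^m$, and a set of short integer vectors, by

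$$
\|v\|^2=|D^{-1}h|^2+|D(\xi h-k)|^2,\qquad
\mathcal N=\{v\in\mathbb Z^{2m}:\|v\|<1\}.
$$

*Step 1: differencing.* We show that

$$
S(\xi)\ll(\#\mathcal N/\Pi)^{n/2}. \tag{2}
$$

Write the two summation variables in $|S(\xi)|^2$ as $W\pm\frac12Y$. By the parallelogram law,

$$
|S(\xi)|^2=\Pi^{-2n}\sum_{Y\in\mathbb Z^{n\times m}}w(YD^{-1})^{1/2}
\sum_{W\in\frac12Y+\mathbb Z^{n\times m}}w(WD^{-1})^2\,e\big(\operatorname{tr}(W^TAY\xi)\big).
$$

Let $c>0$ be sufficiently small in terms of $A$. Then $w(YD^{-1})^{1/2}\le\exp(-c|AYD^{-1}|^2)$. The Fourier transform of $w^2$ is a Gaussian, so by Poisson summation the inner sum is

$$
\ll\Pi^n\sum_{K\in\mathbb Z^{n\times m}}\exp\big(-c\,|(AY\xi-K)D|^2\big).
$$

The matrices $AY$ are distinct integer matrices, so we may enlarge the sum by letting $AY$ run over all of $\mathbb Z^{n\times m}$. The resulting sum factors over the $n$ rows, giving

$$
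|S(\xi)|^2\ll\Pi^{-n}\Big(\sum_{v\in\mathbb Z^{2m}}e^{-c\|v\|^2}\Big)^n .
$$

Tile the Euclidean space $(\mathbb R^{2m},\|\cdot\|)$ by a grid of cubes of diameter $\frac12$. Each cube contains at most $\#\mathcal N$ integer points, because their differences lie in $\mathcal N$. The maxima of $e^{-c\|v\|^2}$ on the cubes have sum $O(1)$. This proves (2).

*Step 2: counting the short vectors.* Let $v=(h,k)$ and $v'=(h',k')$ lie in $\mathcal N$. By the symmetry of $\xi$ and the Cauchy–Schwarz inequality,

$$
|h\cdot k'-h'\cdot k|=|h'\cdot(\xi h-k)-h\cdot(\xi h'-k')|\le\|v\|\,\|v'\|<1 .
$$

The left side is an integer, so

$$
h\cdot k'=h'\cdot k. \tag{3}
$$

Suppose first that the vectors $h$ occurring in $\mathcal N$ lie in a hyperplane. Then one coordinate of $h$ is determined by the others. Since $|h_i|<P_i$ for each $i$, there are $O(\Pi/P)$ possible $h$. Each has at most $2^m$ partners $k$. So (2) gives $S(\xi)\ll P^{-n/2}$.

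Otherwise, choose $(h^{(j)},k^{(j)})\in\mathcal N$ for $1\le j\le m$ with the $h^{(j)}$ linearly independent. Let $r$ be the rational matrix with $rh^{(j)}=k^{(j)}$ for all $j$. By (3) we have $h^{(i)}\cdot rh^{(j)}=h^{(j)}\cdot rh^{(i)}$, so $r$ is symmetric. For any $(h,k)\in\mathcal N$, (3) now gives

$$
h^{(j)}\cdot k=h\cdot rh^{(j)}=h^{(j)}\cdot rh\qquad(1\le j\le m),
$$

so $k=rh$. Therefore $\#\mathcal N=\#(L\cap\Omega)$, where $L$ is the lattice and $\Omega$ the ellipsoid

$$
L=\{h\in\mathbb Z^m:rh\in\mathbb Z^m\},\qquad
\Omega=\{Du:|u|^2+|\eta_ru|^2<1\}.
$$

Let $\nu=[\mathbb Z^m:L]$. Then $\nu\mathbb Z^m\subset L$, so $\nu r$ is integral and $q(r)\le2\nu$.

The parallelepiped spanned by the $h^{(j)}\in L\cap\Omega$ lies in $m\Omega$ and contains a fundamental domain $F$ for $L$. The translates $h+F$ with $h\in L\cap\Omega$ are disjoint, have volume $\nu$, and lie in $(m+1)\Omega$. Hence

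$$
\nu\,\#\mathcal N\ll\operatorname{vol}\Omega\ll\Pi\prod_{i=1}^m(1+\lambda_i^2)^{-1/2}\ll\frac{\Pi}{1+|\eta_r|},
$$

where the $\lambda_i$ are the eigenvalues of $\eta_r$. Thus $\#\mathcal N\ll\Pi/H_r$, and (2) gives $S(\xi)\ll H_r^{-n/2}$. ∎

## 4. Approximating $S$

**Lemma 2.** *Let $\xi\in V$ and $r\in V_{\mathbb Q}$.*

*(a) If $H_r\le P$, then $S(\xi)-M_r\ll H_r/P$.*

*(b) In all cases, $M_r\ll H_r^{-n/2}$.*

*Proof.* (a) Put $q=q(r)$ and $f(U)=w(U)e(\langle\eta_r,A[U]\rangle)$. Splitting into residue classes gives

$$
S(\xi)=q^{-mn}\sum_{X_0\bmod q}e(\langle r,A[X_0]\rangle)
\Big(\frac{q^{mn}}{\Pi^n}\sum_{X\equiv X_0\ (q)}f(XD^{-1})\Big).
$$

The bracket is a Riemann sum for $\int f=J(\eta_r)$, with cells of side at most $q/P\le1$. Since $|\nabla f(U)|\ll(1+|\eta_r|)\,|U|\,w(U)$, it differs from the integral by

$$
\ll\frac qP\int\sup_{|U'-U|\le\sqrt{mn}}|\nabla f(U')|\,dU\ll\frac{H_r}P .
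$$

(b) Fix $r$ and $\eta$, and put $H=q(r)(1+|\eta|)$. The claim $G(r)J(\eta)\ll H^{-n/2}$ does not involve $D$. We may therefore take $P_1=\dots=P_m=t\ge H$ and $\xi=r+t^{-2}\eta$. Then $H_r=H$, and (1) gives $H_{r'}>H$ for all $r'\ne r$. So Lemma 1 gives $S(\xi)\ll H^{-n/2}$, uniformly in $t$. By (a), $S(\xi)\to G(r)J(\eta)$ as $t\to\infty$. ∎

From now on assume that $n>2R+2$.

**Lemma 3.** *The $\Lambda$-periodic series $E(\xi)=\sum_{r\in V_{\mathbb Q}}M_r$ satisfies $\int_{V/\Lambda}\sum_r|M_r|\,d\xi<\infty$, and*

$$
\int_{V/\Lambda}|S(\xi)-E(\xi)|\,d\xi\ll P^{-n/2}+\Pi^{-m-1}P^{-1/(4n)} .
$$

*Proof.* Put $\sigma=\frac n2-\frac14$. Since $n\ge 2R+3$, we have $\sigma>R+1$. The map $\beta\mapsto D\beta D$ on $V$ has determinant $\prod_{i\le j}P_iP_j=\Pi^{m+1}$. Unfolding the integral therefore gives

$$
\int_{V/\Lambda}\sum_{r\in V_{\mathbb Q}}H_r^{-\sigma}\,d\xi
=\Pi^{-m-1}\sum_{r\in V_{\mathbb Q}/\Lambda}q(r)^{-\sigma}\int_V\frac{d\eta}{(1+|\eta|)^{\sigma}}
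\ll\Pi^{-m-1}. \tag{4}
$$

With Lemma 2(b), this proves the first assertion. For the second, put $Q=P^{1/n}$. By (4), it suffices to show that

$$
|S(\xi)-E(\xi)|\ll P^{-n/2}+Q^{-1/4}\sum_rH_r^{-\sigma} \tag{5}
$$

whenever the right side is finite.

If $H_r>Q$, then $H_r^{-n/2}\le Q^{-1/4}H_r^{-\sigma}$. So by Lemma 2(b), the terms of $E$ with $H_r>Q$ are acceptable in (5). If every $r$ has $H_r>Q$, then $S(\xi)$ is also acceptable, by Lemma 1.

Otherwise, (1) shows that exactly one $r$ has $H_r\le Q$. For this $r$, Lemma 2(a) gives

$$
|S(\xi)-M_r|\ll Q/P=Q^{1-n}\le Q^{-n/2}\le Q^{-1/4}H_r^{-\sigma}.
$$

So (5) holds in both cases. ∎

## 5. Proof of Theorem B

Take $P_i=B_{ii}^{1/2}$, so that $\operatorname{tr}(D^{-2}B)=m$. We compare the Fourier coefficients of $S$ and $E$ at $B$. By orthogonality,

$$
\int_{V/\Lambda}S(\xi)\,e(-\langle\xi,B\rangle)\,d\xi=\Pi^{-n}e^{-\pi m}N(A,B). \tag{6}
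$$

Unfolding as in (4), we obtain

$$
\int_{V/\Lambda}E(\xi)\,e(-\langle\xi,B\rangle)\,d\xi
=\Big(\sum_{r\in V_{\mathbb Q}/\Lambda}G(r)e(-\langle r,B\rangle)\Big)
\Big(\int_VJ(D\beta D)\,e(-\langle\beta,B\rangle)\,d\beta\Big). \tag{7}
$$

Both factors converge absolutely. Indeed, the cases $\eta=0$ and $r=0$ of Lemma 2(b) give $G(r)\ll q(r)^{-n/2}$ and $J(\eta)\ll(1+|\eta|)^{-n/2}$.

**The series.** By orthogonality, the terms with $q(r)\mid\ell$ have sum

$$
\ell^{-mn}\sum_{X\bmod\ell}\ \sum_{r\in\ell^{-1}\Lambda/\Lambda}e(\langle r,A[X]-B\rangle)=\rho(\ell).
$$

By the Chinese remainder theorem, $\rho$ is multiplicative. Take $\ell=\prod_{p\le y}p^t$, let $t\to\infty$, and then let $y\to\infty$. This shows that the series in (7) equals $\prod_p\alpha_p(A,B)$.

**The integral.** For real $T\in V$, define $\alpha_\infty(A,T)$ by the formula of §1 if $T$ is positive definite, and as $0$ otherwise. We use Wishart's classical formula [Wi]:

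$$
\text{the image of } dX \text{ under } X\mapsto A[X] \text{ is } \alpha_\infty(A,T)\,dT. \tag{8}
$$

For completeness, here is its proof. The substitution $X\mapsto A^{-1/2}X$ accounts for the factor $(\det A)^{-m/2}$ and reduces us to $T=X^TX$. Let $d_j$ be the leading $j\times j$ minor of $T$, with $d_0=1$, and put $s_j=(n-j+1)/2$.

Given linearly independent columns $x_1,\dots,x_{j-1}$, write $x_j=y+z$, with $y$ in their span and $z$ orthogonal to it. The linear map $y\mapsto(T_{1j},\dots,T_{j-1,j})$ has Jacobian $d_{j-1}^{1/2}$. The vector $z$ ranges over a space of dimension $2s_j$, and $|z|^2=T_{jj}-|y|^2=d_j/d_{j-1}$. Polar coordinates for $z$ show that the image of $dx_j$ is

$$
\frac{\pi^{s_j}}{\Gamma(s_j)}\,\frac{d_j^{\,s_j-1}}{d_{j-1}^{\,s_{j-1}-1}}\;dT_{1j}\cdots dT_{jj}\qquad\text{on } \{d_j>0\}.
$$

The product over $j$ telescopes, which proves (8).

Substituting $U=XD^{-1}$ in the definition of $J$ and applying (8), we find

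$$
J(D\beta D)=\int_V\Pi^{-n}e^{-\pi\operatorname{tr}(D^{-2}T)}\alpha_\infty(A,T)\;e(\langle\beta,T\rangle)\,dT .
$$

This is the Fourier transform of an integrable function of $T$, which is continuous because $n>m+1$. Since $J$ is integrable, Fourier inversion shows that the integral in (7) equals $\Pi^{-n}e^{-\pi m}\alpha_\infty(A,B)$.

**Conclusion.** Subtracting (7) from (6) gives

$$
\Big|N(A,B)-\alpha_\infty(A,B)\prod_p\alpha_p(A,B)\Big|
\le e^{\pi m}\,\Pi^n\int_{V/\Lambda}|S(\xi)-E(\xi)|\,d\xi .
$$

Theorem B now follows from Lemma 3. ∎

## 6. Proof of Theorem A

Let $B$ be Minkowski-reduced. Then $P=B_{11}^{1/2}$ and $\Pi=P^\gamma$. Minkowski's inequality for reduced forms [Ca, Chapter 12] states that $\Pi^2=B_{11}\cdots B_{mm}\ll\det B$.

Assume first only that $n>2(m+1)\gamma$. Since $\gamma\ge m$, we have $n>4R\ge2R+2$, so Theorem B applies. Also $4n\gamma<n^2$. The error term in Theorem B is therefore

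$$
\ll\Pi^{n-m-1-\kappa}\ll(\det B)^{(n-m-1-\kappa)/2},
\qquad\text{where }\kappa=\min\Big\{\frac1{n^2},\ \frac n{2\gamma}-m-1\Big\}>0 .
$$

Now assume the hypothesis of Theorem A. If $m=1$, then $\gamma=1$ and $n\ge5$. If $m\ge2$, then $n/(2\gamma)>R+1\ge m+2$. In both cases $n/(2\gamma)-m-1\ge\frac12$. The previous paragraph therefore applies with $\kappa=n^{-2}$, and Theorem A holds with $\delta=1/(2n^2)$. ∎

**Remark** (not needed above). The second error term in Theorem B can be improved to $\Pi^{n-1}P^{1-n/2}$, which gives a power saving whenever $n>2m\gamma+2$.

Indeed, in the hyperplane case of Lemma 1, (2) gives $S(\xi)\ll P^{1-n/2}\,\#\mathcal N/\Pi$, and this may replace $P^{-n/2}$ in (5). It remains to check that $\int_{V/\Lambda}\#\mathcal N\,d\xi\ll1$. The vector $h=0$ occurs only with $k=0$. For each of the $O(\Pi)$ possible $h\ne0$, the map $\xi\mapsto\xi h$ is a surjective homomorphism $V/\Lambda\to\mathbb R^m/\mathbb Z^m$, so it preserves Haar measure. The mean number of $k$ with $|D(\xi h-k)|<1$ is therefore $O(1/\Pi)$, as required.
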